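\documentclass[oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Forced SQG]{A short proof of non-uniqueness for stationary forced SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Peng used convex integration to produce two stationary weak solutions of the surface quasi-geostrophic (SQG) equation with a common forcing. We give an elementary proof of their theorem. When the average of the two solutions is a sinusoidal shear, their difference is governed by a three-term recurrence, and a decaying solution of the recurrence exists because an interval is connected. The solutions and the forcing obtained in this way are smooth, for dissipation of any positive order.

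\bigskip

CLASSIFICATION CODE: 35Q35, 35Q86, 76D03.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-int}

Consider the forced surface quasi-geostrophic equation (SQG)
\begin{equation}\label{sqg}
\begin{split}
\partial_t\theta+u\cdot\nabla\theta&=-\nu\Lambda^\gamma\theta+f,\\
u=T[\theta]&=\nabla^\perp\Lambda^{-1}\theta
\end{split}
\end{equation}
for a real temperature $\theta$ of zero mean on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Here $\nu\geq0$, $\gamma>0$, $\Lambda=(-\Delta)^{\frac12}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Negative powers of $\Lambda$ are taken to annihilate constants. The equation comes from geophysical fluid dynamics; see Constantin, Majda and Tabak \cite{CMT} for its background and its analogy with 3D Euler.

Many non-uniqueness results for \eqref{sqg} rest on convex integration. Without forcing, the method was applied to the evolution problem by Buckmaster, Shkoller and Vicol \cite{BSV} and by Isett and Ma \cite{IM}. Cheng, Kwon and Li \cite{CKL} treated the stationary problem, reaching $\Lambda^{-1}\theta\in C^\alpha$ for $\alpha<\frac23$. Dai and Peng \cite{DP} allowed a forcing and obtained two stationary solutions in the larger range $\alpha<\frac34$. Our purpose is to prove their theorem by a short direct argument.

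The argument belongs to an older line of work, on the stability of sinusoidal shears. Meshalkin and Sinai \cite{MS} reduced the Navier--Stokes equation, linearized at such a shear, to a three-term recurrence, which they analyzed with continued fractions. Yudovich \cite{Yud} combined this analysis with bifurcation theory to find several steady flows driven by one force, and his example is the closest model for ours. Friedlander and Shvydkoy \cite{FS} carried the continued fraction method over to inviscid SQG. Instability and steady bifurcation for dissipative quasi-geostrophic equations were studied by Chen and Price \cite{CP} and Chen \cite{Chen}. The dissipative SQG recurrence also appears in the numerical study of Lee and Llewellyn Smith \cite{LL}. We take the shear and the Fourier ansatz from this literature and claim no novelty for them. Our point is that they give the whole theorem of \cite{DP}, and that continued fractions, spectral theory and bifurcation theory can all be dispensed with.

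\medskip

\subsection{Sum-difference form of the stationary problem}
\label{sec-two}

Write $\theta=p+m$ and $\widetilde\theta=p-m$, with $p$ and $m$ smooth and of zero mean. Since the nonlinearity is quadratic, $\theta$ and $\widetilde\theta$ are both stationary solutions of \eqref{sqg} exactly when
\begin{align}
T[p]\cdot\nabla p+T[m]\cdot\nabla m+\nu\Lambda^\gamma p&=f,\label{sum}\\
T[p]\cdot\nabla m+T[m]\cdot\nabla p+\nu\Lambda^\gamma m&=0.\label{diff}
\end{align}
We read \eqref{sum} as the definition of $f$. It then suffices to find one $p$ for which the linear equation \eqref{diff} has a solution $m\neq0$.

This splitting is also the starting point of \cite{DP}, which follows Filonov and Khodunov \cite{FK}. The device goes back to Golovkin \cite{Gol}. It was recently applied to time-dependent problems by Dolce and Mescolini \cite{DM} for forced Euler, and by Mengual and Solera \cite{MeS} for forced dissipative SQG.

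\medskip

\subsection{Weak solutions and main result}
\label{sec-result}

We use the same notion of solution as \cite{DP}. It involves the commutator
\[
[T,\nabla\psi]\theta=\nabla^\perp\Lambda^{-1}\cdot(\theta\nabla\psi)-T[\theta]\cdot\nabla\psi .
\]

\begin{Definition}\label{def}
Given $f\in\dot H^{-r}(\mathbb T^2)$, we call $\theta\in\dot H^{-\frac12}(\mathbb T^2)$ a stationary weak solution of \eqref{sqg} if every $\psi\in C^\infty(\mathbb T^2)$ satisfies
\[
\frac12\int_{\mathbb T^2}\Lambda^{-\frac12}\theta\,\Lambda^{\frac12}\big([T,\nabla\psi]\theta\big)\,dx
+\nu\int_{\mathbb T^2}\Lambda^{-\frac12}\theta\,\Lambda^{\gamma+\frac12}\psi\,dx
=\int_{\mathbb T^2}\Lambda^{-r}f\,\Lambda^r\psi\,dx .
\]
\end{Definition}

\begin{Theorem}\label{thm}
For every $\nu\geq0$ and $\gamma>0$ there are real functions $G,\theta,\widetilde\theta\in C^\infty(\mathbb T^2)$ of zero mean, with $\theta\neq\widetilde\theta$, such that $\theta$ and $\widetilde\theta$ are stationary solutions of \eqref{sqg} with $f=\Delta G$, both classically and in the sense of Definition \ref{def}.
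\end{Theorem}

In particular $G\in C^{2\alpha-1}$ and $\Lambda^{-1}\theta,\Lambda^{-1}\widetilde\theta\in C^\alpha$ for every $\alpha\geq\frac12$. The main theorem of \cite{DP} is this conclusion for $\frac12\leq\alpha<\frac34$ and $0<\gamma<2-\alpha$.

\medskip

Section \ref{sec-outline} turns \eqref{diff} into a recurrence. Section \ref{sec-proof} solves the recurrence and deduces Theorem \ref{thm}. Neither section relies on a result from the papers cited above.

\bigskip

\section{A shear flow scheme for the difference equation}
\label{sec-outline}

Let $p=A\cos 2x_2$ with $A\in\mathbb R$. Then $T[p]=\frac12\nabla^\perp p=(A\sin2x_2,0)$. The identity $\nabla^\perp g\cdot\nabla h=-\nabla^\perp h\cdot\nabla g$ gives $T[m]\cdot\nabla p=-2T[p]\cdot\nabla\Lambda^{-1}m$, and so
\begin{equation}\label{lin}
T[p]\cdot\nabla m+T[m]\cdot\nabla p=A\sin(2x_2)\,\partial_1\big(m-2\Lambda^{-1}m\big).
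\end{equation}

For $n\in\mathbb Z$ set
\begin{equation}\label{dn}
e_n=\cos(x_1+2nx_2),\qquad \rho_n=\sqrt{1+4n^2},\qquad d_n=\frac{\rho_n^{1+\gamma}}{\rho_n-2}.
\end{equation}
Note that $\rho_0=1$ and $\rho_n\geq\sqrt5$ for $n\neq0$. The functions $e_n$ are pairwise orthogonal, have zero mean, and satisfy
\[
\Lambda e_n=\rho_ne_n,\qquad \sin(2x_2)\,\partial_1e_n=\tfrac12(e_{n+1}-e_{n-1}).
\]

Let $s>0$, and let $(w_n)_{n\in\mathbb Z}$ be a real sequence that decays faster than every power of $|n|$. Define the smooth functions
\begin{equation}\label{pm}
p=-\frac{2\nu}{s}\cos2x_2,\qquad m=\sum_{n\in\mathbb Z}\frac{\rho_n}{\rho_n-2}\,w_ne_n .
\end{equation}
Then $m-2\Lambda^{-1}m=\sum w_ne_n$ and $\Lambda^\gamma m=\sum d_nw_ne_n$. Using \eqref{lin} with $A=-2\nu/s$, we find
\[
T[p]\cdot\nabla m+T[m]\cdot\nabla p+\nu\Lambda^\gamma m
=\frac{\nu}{s}\sum_{n\in\mathbb Z}\big(w_{n+1}-w_{n-1}+sd_nw_n\big)e_n .
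\]
Hence the pair \eqref{pm} solves \eqref{diff}, for any $\nu\geq0$, provided that
\begin{equation}\label{rec}
w_{n+1}=w_{n-1}-sd_nw_n\qquad\text{for all }n\in\mathbb Z.
\end{equation}
It remains to find one value of $s$ for which \eqref{rec} has a nonzero, rapidly decaying solution.

\bigskip

\section{Proof of the main theorem}
\label{sec-proof}

\subsection{An auxiliary lemma}
\label{sec-prep}

We choose $s$ so that the terms with $n\geq0$ are nonnegative, which forces them to decay. The proof is a discrete version of the standard shooting argument for ordinary differential equations. For the general relation between positive and minimal solutions of three-term recurrences, see \cite{Ken}.

\begin{Lemma}\label{le-shoot}
Let $d_n>1$ for all $n\geq1$. There is $s>0$ for which the sequence
\begin{equation}\label{half}
w_0=2,\qquad w_1=s,\qquad w_{n+1}=w_{n-1}-sd_nw_n\quad(n\geq1)
\end{equation}
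satisfies
\[
0\leq w_n\leq\frac{2}{s^n\,d_1\cdots d_n}\qquad\text{for all }n\geq1.
\]
\end{Lemma}

\begin{proof}
Each $w_n$ is a polynomial in $s$, so the sets
\[
\begin{split}
E&=\{s>0:\ w_n<0\text{ for some even }n\},\\
O&=\{s>0:\ w_n<0\text{ for some odd }n\}
\end{split}
\]
are open. Both are nonempty: $s=2$ gives $w_2=2-4d_1<0$, while $s=d_1^{-1/2}$ gives $w_2=1$ and $w_3=s(1-d_2)<0$.

They are also disjoint. Indeed, two applications of \eqref{half} show that
\[
w_{n-1}\geq0>w_n\quad\Longrightarrow\quad w_{n+1}>0>w_{n+2}.
\]
So if $w_N$ is the first negative term, the negative terms are exactly $w_N,w_{N+2},w_{N+4},\dots$, and their indices all have the same parity.

Since $(0,\infty)$ is connected, some $s>0$ lies in neither $E$ nor $O$. For this $s$ every $w_n$ is nonnegative. Therefore $sd_nw_n=w_{n-1}-w_{n+1}\leq w_{n-1}$ for $n\geq1$, and the upper bound follows by induction.
\end{proof}

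\medskip

\subsection{Building the sequence}
\label{sec-blocks}

The numbers $d_n$ in \eqref{dn} satisfy
\[
d_0=-1,\qquad d_{-n}=d_n>\rho_n^\gamma>n^\gamma\geq1\quad(n\geq1).
\]
Take $s$ and $(w_n)_{n\geq0}$ from Lemma \ref{le-shoot}, and put $w_{-n}=(-1)^nw_n$ for $n\geq1$. Then
\[
|w_{\pm n}|\leq 2s^{-n}(n!)^{-\gamma}\qquad(n\geq1),
\]
which decays faster than every power of $n$ because $\gamma>0$.

The recurrence \eqref{rec} holds at positive indices by construction. At index $0$ it reads $s=-s+2s$. At index $-n$, with $n\geq1$, it holds because
\[
w_{-n+1}-w_{-n-1}=(-1)^n(w_{n+1}-w_{n-1})=-(-1)^nsd_nw_n=-sd_{-n}w_{-n}.
\]

\medskip

\subsection{Proof of Theorem \ref{thm}}

With this $s$ and this sequence, define $p$ and $m$ by \eqref{pm}. By Section \ref{sec-outline} they are smooth, have zero mean and solve \eqref{diff}. The coefficient of $e_0$ in $m$ is $-2$, so $m\neq0$. Define $f$ by \eqref{sum}. Since $T[p]\cdot\nabla p=0$ and $\nabla\cdot T[m]=0$, we have
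\[
f=\nabla\cdot\big(m\,T[m]\big)+2^\gamma\nu p .
\]
Thus $f$ is smooth with zero mean, and $f=\Delta G$ for $G=-\Lambda^{-2}f\in C^\infty(\mathbb T^2)$. Adding and subtracting \eqref{sum} and \eqref{diff} shows that $\theta=p+m$ and $\widetilde\theta=p-m$ are distinct classical stationary solutions of \eqref{sqg} with this forcing.

Finally, the components of $T$ are skew-adjoint on $L^2(\mathbb T^2)$, so for smooth $\psi$
\[
\frac12\int_{\mathbb T^2}\theta\,[T,\nabla\psi]\theta\,dx
=-\int_{\mathbb T^2}\theta\,T[\theta]\cdot\nabla\psi\,dx
=\int_{\mathbb T^2}\big(T[\theta]\cdot\nabla\theta\big)\psi\,dx .
\]
As the powers of $\Lambda$ are symmetric, the identity in Definition \ref{def} is the classical equation for $\theta$ tested against $\psi$. The same applies to $\widetilde\theta$. \qed

\begin{Remark}
In the range of parameters of \cite{DP}, the solutions and the forcing can also be made arbitrarily small in the norms used there. For a positive integer $\lambda$, the functions $\theta_\lambda=\lambda^{\gamma-1}\theta(\lambda x)$ and $\widetilde\theta_\lambda=\lambda^{\gamma-1}\widetilde\theta(\lambda x)$ are distinct stationary solutions with forcing $\Delta G_\lambda$, where $G_\lambda=\lambda^{2\gamma-3}G(\lambda x)$. They satisfy
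\[
\|\Lambda^{-1}\theta_\lambda\|_{C^\alpha}+\|\Lambda^{-1}\widetilde\theta_\lambda\|_{C^\alpha}\leq C\lambda^{\gamma+\alpha-2},
\qquad
\|G_\lambda\|_{C^{2\alpha-1}}\leq C\lambda^{2(\gamma+\alpha-2)}
\]
with $C$ independent of $\lambda$. When $\gamma<2-\alpha$, both bounds tend to zero as $\lambda\to\infty$.
\end{Remark}

\bigskip

\end{document}
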